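\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dbar}{\bar\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The homology of spaces of $J$-holomorphic maps\\ to $\CP^2$, by dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller proved that, for every compatible almost complex structure $J$ on $\CP^2$, the space of based $J$-holomorphic maps of genus $g$ and degree $d$ surjects onto the homology of the space of continuous maps in dimensions up to $(d-g-1)/3$. We give a short proof that uses neither gluing theorems nor topological chiral homology. We straighten a pencil of $J$-lines and dilate about its center. A single contraction argument then turns any compact family of nonspecial algebraic maps into a family of $J$-holomorphic maps. The proof works for every tame $J$ and every fixed complex structure on the domain, and it improves the range to $\max\{d-g-1,\,3(d-2g)\}$.
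\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is a theorem of Miller \cite{Mi2}, which carries part of Segal's work on spaces of holomorphic maps over to almost complex structures on $\CP^2$. We begin with notation.

\begin{definition}
Let $\Sigma=(\Sigma_g,j)$ be a closed connected Riemann surface of genus $g$ with base point $pt$. Embed $\C^2$ in $\CP^2$ by $z\mapsto[1:z]$, and take the origin as the base point $p_0$. Write $\Map_d^*$ for the space of based continuous maps $\Sigma\to\CP^2$ of degree $d$. For a smooth almost complex structure $J$ on $\CP^2$, write $\Hol_d^*(\Sigma,J)$ for the set of $(j,J)$-holomorphic maps in $\Map_d^*$, with the $C^\infty$ topology. The standard structure is denoted $J_0$.
\end{definition}

Homology is singular homology with integer coefficients. For the target $\CP^2$, Segal's theorem reads as follows.

\begin{theorem}[Segal \cite{Se}]\label{segal}
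The inclusion $\Hol_d^*(\Sigma,J_0)\to\Map_d^*$ is an isomorphism on $H_i$ for $i<3(d-2g)$ and is onto for $i=3(d-2g)$.
\end{theorem}

Eliashberg asked whether this survives when $J_0$ is replaced by another structure compatible with the Fubini--Study form $\omega$. Miller proved surjectivity for $g=0$ and $i\le 3d-3$ in \cite{Mi1}. He then treated all genera, allowing the complex structure of the domain to vary.

\begin{theorem}[Miller \cite{Mi2}]\label{miller}
Let $J$ be compatible with $\omega$. Consider the space of pairs $(u,j)$, where $j$ is a complex structure on $\Sigma_g$ and $u\in\Map_d^*$ is $(j,J)$-holomorphic. Its projection to $\Map_d^*$ is onto on $H_i$ for $i\le(d-g-1)/3$.
\end{theorem}

Miller's proof glues spheres of degree one and two to a fixed curve of degree $g+1$, in families indexed by a model of topological chiral homology. It requires the invariance of an orbifold moduli space of conics, uniform estimates for iterated gluing, and a comparison with scanning maps. We avoid all of these and prove a stronger statement. Recall that $J$ is \emph{tame} if $\omega(e,Je)>0$ for all tangent vectors $e\ne0$. Compatible structures are tame.

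\begin{theorem}\label{main}
For every tame $J$ and every Riemann surface $\Sigma$ of genus $g$, the inclusion $\Hol_d^*(\Sigma,J)\to\Map_d^*$ is onto on $H_i$ for
\[
i\le\max\{d-g-1,\ 3(d-2g)\}.
\]
\end{theorem}

Theorem \ref{miller} follows by fixing any one $j$. Whether every $j$ works is left open in the closing remark of \cite{Mi2}.

\paragraph{Idea of the proof}
Choose coordinates in which the $J$-lines through $p_0$ are the standard lines, with their standard complex structure. On $\C^2$, the Cauchy--Riemann equation becomes $\dbar z=A(z)\,\partial z$, where $A(z)$ kills the radial line $\C z$. Write an algebraic map as $[s:v_0]$, with $s$ a section of a line bundle and $v_0$ a pair of sections. We look for a solution $z=tv/s$ with $t$ small and $v$ close to $v_0$. Differentiating $1/s$ produces a singular term, but that term is radial, so $A$ kills it. What remains is a Beltrami-type equation for $v$. Its coefficient has norm less than one and tends to zero almost everywhere as $t\to0$, so it can be solved by contraction. This reduces the theorem to a statement about algebraic maps.

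\paragraph{Earlier work}
Apart from textbook material, we use only Theorem \ref{segal} and Gromov's theorem on $J$-lines (Theorem \ref{gromov}). Several of the ideas have precedents.

Duval \cite{D} straightened a pencil of $J$-lines near its center, observed that the resulting structure is Lipschitz, and proved that central projection is quasiconformal on $J$-curves. Section \ref{secpencil} is a global version of his construction. Solving a Beltrami equation by contraction in $L^p$, for $p$ near $2$, is Bojarski's method \cite{Bo}. Sukhov and Tumanov \cite{ST} apply Beltrami equations to $J$-curves for triangular structures, and Gaussier and Sukhov \cite{GS} use dilations and deform lines for small perturbations of the standard structure on $\C^n$.

Describing holomorphic maps by principal parts follows Gravesen \cite{Gra}, Boyer--Hurtubise--Mann--Milgram \cite{BHMM} and Hurtubise \cite{H}. Lemma \ref{stable} uses Arnold's stratification argument \cite{Ar}, as Segal does. Working with one compact family at a time, and reserving $g+1$ units of degree for a fixed map, are both features of \cite{Mi2}.

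\medskip
Section \ref{secparts} treats algebraic maps. Section \ref{secpencil} puts $J$ in normal form, and Section \ref{seccontract} solves the equation. Section \ref{secmain} deduces Theorem \ref{main}.

\section{Principal parts}\label{secparts}

Only the standard structure $J_0$ appears in this section. We show that the homology of $\Map_d^*$ is carried, in a range, by the following maps.

\begin{definition}
A map $u\in\Hol_d^*(\Sigma,J_0)$ is \emph{nonspecial} if $H^1(\Sigma,u^*\OO(1)\otimes\OO(-pt))=0$. Let $\mathcal N_d$ be the space of nonspecial maps.
\end{definition}

\begin{proposition}\label{algebraic}
The inclusion $\mathcal N_d\to\Map_d^*$ is onto on $H_i$ for $i\le\max\{d-g-1,\,3(d-2g)\}$.
\end{proposition}

If $d\ge2g$, every map is nonspecial, so the range $3(d-2g)$ is just Theorem \ref{segal}. The rest of the section establishes the range $d-g-1$, which adds something only when $2d<5g-1$.

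\subsection{Spaces of principal parts}

For an open set $S\subset\Sigma-pt$, let $V_k(S)$ be the space of pairs $(D,\pi)$, where $D\in\Sym^k(S)$ and $\pi\in H^0(\OO(D)/\OO)^2$. Thus $\pi$ is a $\C^2$-valued principal part with poles bounded by $D$.

Cover $D$ by disjoint coordinate discs. In each disc, $D$ is the zero divisor of a monic polynomial $q$, and $\pi=r/q$ for a pair $r=(r_1,r_2)$ of polynomials of smaller degree. The coefficients of these polynomials are holomorphic coordinates on $V_k(S)$, which is a vector bundle of rank $2k$ over $\Sym^k(S)$. Let $P_k(S)$ be the open subset where $q,r_1,r_2$ have no common root. There $D$ is the polar divisor of $\pi$, and we say that $\pi$ has \emph{order} $k$.

A \emph{representative} of $\pi\in P_k(\Sigma-pt)$ is a continuous function $f:\Sigma-D\to\C^2$ such that $f(pt)=0$ and $\phi=f-r/q$ extends continuously over each disc. The formula $[q:r+q\phi]$ extends $f$ to a map $\Sigma\to\CP^2$. This map pulls $\OO(1)$ back to $\OO(D)$, so it lies in $\Map_k^*$.

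Call a family of representatives continuous if $f$ varies continuously away from the poles and $\phi$ varies continuously near them. Such families exist locally, by cutting off $r/q$, and they are preserved by convex combinations. A partition of unity therefore gives a map
\[
\sigma:P_k(\Sigma-pt)\to\Map_k^*.
\]
Any continuous family of representatives is linearly homotopic to the one given by $\sigma$. In particular, a based holomorphic map represents its own principal part, so the inclusion $\Hol_k^*(\Sigma,J_0)\to\Map_k^*$ factors through $\sigma$ up to homotopy.

\subsection{Stabilization}

Fix a closed coordinate disc $\Delta=\{|\zeta|\le1\}$ centered at $pt$. For $0\le a\le1$, put $S_a=\Sigma-\{|\zeta|\le a\}$.

\begin{lemma}\label{stable}
Let $0\le a<b\le1$, and let $\beta$ be a principal part of order one with its pole in the annulus $a<|\zeta|<b$. The map $P_k(S_b)\to P_{k+1}(S_a)$, $\pi\mapsto\pi+\beta$, has vanishing relative homology in dimensions $\le k$.
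\end{lemma}

\begin{proof}
We use induction on $k$. Let $B$ be an open ball around $\beta$ in $P_1(\{a<|\zeta|<b\})$. Addition identifies $V_k(S_b)\times B$ with an open subset $U$ of $V=V_{k+1}(S_a)$. Put $Z=V-U$ and $n=\dim_\R V=6k+6$. For an open subset $U'$ of an oriented manifold $Y$, we have the duality $H_i(Y,U')\cong H_c^{\dim Y-i}(Y-U')$, where $H_c^*$ is \v Cech cohomology with compact supports.

The pair $(V,U)$ has the homology of $(\Sym^{k+1}W,\Sym^kW)$, where $W\simeq S_a$ is a wedge of $2g$ circles. The quotient of this pair is the one-point compactification of $\Sym^{k+1}(W-\text{vertex})$. Since $\Sym^e(\R)\cong\R\times[0,\infty)^{e-1}$, each component of the latter space is $\R^{k+1}$ or a closed half-space. Hence $H_i(V,U)=0$ for $i\le k$, that is,
\begin{equation}\label{Z}
H^l_c(Z)=0\quad\text{for } l\ge n-k.
\end{equation}

For $0\le m\le k+1$, let $Y_m\subset V$ be the set where the polar divisor $D'$ of $\pi$ has degree $k+1-m$. The sets $\bigcup_{m'\ge m}Y_{m'}$ are closed. The map $(D,\pi)\mapsto(\pi,D-D')$ gives homeomorphisms
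\[
Y_m\cong P_{k+1-m}(S_a)\times\Sym^m(S_a),\qquad
Y_m\cap U\cong P_{k-m}(S_b)\times B\times\Sym^m(S_b),
\]
where the second space is empty for $m=k+1$. So $Y_m$ is an oriented manifold of dimension $n-4m$.

Let $m\ge1$. The inclusion $\Sym^m(S_b)\to\Sym^m(S_a)$ is a homotopy equivalence, so induction and the K\"unneth formula give $H_i(Y_m,Y_m\cap U)=0$ for $i\le k-m$. (For $m=k+1$ this is vacuous.) Dually, $H_c^l(Z\cap Y_m)=0$ for $l\ge n-k-3m$. It follows that $H^l_c(Z-Y_0)=0$ for $l\ge n-k-3$. By \eqref{Z} and the exact sequence
\[
H_c^{l-1}(Z-Y_0)\to H_c^l(Z\cap Y_0)\to H_c^l(Z),
\]
the middle group vanishes for $l\ge n-k$. Dually, $H_i(Y_0,Y_0\cap U)=0$ for $i\le k$, which is the claim.
\end{proof}

\begin{lemma}\label{onto}
Let $\beta$ be a principal part of order $n$ with poles in $0<|\zeta|<1$. The map $\sigma_\beta:P_k(S_1)\to\Map_{k+n}^*$, $\pi\mapsto\sigma(\pi+\beta)$, is onto on $H_i$ for $i\le k$.
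\end{lemma}

\begin{proof}
Let $M_k\subset\Map_k^*$ consist of the maps sending $\Delta$ to $p_0$. Representatives vanishing on $\Delta$ give a map $\sigma':P_k(S_1)\to M_k$. Choose a representative $h$ of $\beta$ supported in $\Delta$, and let $\tau_h:M_k\to\Map^*_{k+n}$ replace the constant map on $\Delta$ by $h$. Then $\sigma_\beta\simeq\tau_h\sigma'$.

Restriction to $\Delta$ is a fibration of $\Map^*_{k+n}$ over the contractible space of based maps $\Delta\to\CP^2$, and $\tau_h$ is the inclusion of the fiber over $h$. So $\tau_h$ is a homotopy equivalence. The assertion is thus equivalent to the surjectivity of $\sigma'$, and it suffices to prove it for one $n$ and one $\beta$.

Choose $N>k$ with $3(N-2g)\ge k$. By Theorem \ref{segal}, $\sigma:P_N(S_0)\to\Map_N^*$ is onto on $H_i$ for $i\le k$. Apply Lemma \ref{stable} $N-k$ times, with radii decreasing from $1$ to $0$. This gives a $\beta$ of order $N-k$ such that $\pi\mapsto\pi+\beta$ is onto as a map $H_i(P_k(S_1))\to H_i(P_N(S_0))$ for $i\le k$.
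\end{proof}

\subsection{From principal parts to holomorphic maps}

\begin{proof}[Proof of Proposition \ref{algebraic}]
Let $i\le k=d-g-1$. For generic $g$ points of $\Sigma$, no nonzero holomorphic $1$-form vanishes at all of them. Choose distinct points $x_0,\dots,x_g$ in $0<|\zeta|<1$, any $g$ of which have this property.

Let $X$ be the sum of any $g$ of these points. A meromorphic $1$-form cannot have a single simple pole, so Serre duality gives $H^1(\OO(X-pt))=0$. By Riemann--Roch, $H^0(\OO(X-pt))=0$ as well. Riemann--Roch also gives a nonzero $\psi\in H^0(\OO(x_0+\dots+x_g-pt))$, and by the vanishing just shown, $\psi$ has a pole at every $x_\nu$. Let $\beta$ be the principal part of $(\psi,0)$, which has order $g+1$.

Now take $X=x_1+\dots+x_g$. For $\pi\in P_k(S_1)$, the cutoff construction gives a continuous family of representatives $f_\pi$ that are supported in $S_1$, meromorphic near their poles and smooth elsewhere. Extend $\dbar f_\pi$ by zero over the poles. Since $\dbar$ is invertible on smooth sections of $\OO(X-pt)$, we may put
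\[
F_\pi=f_\pi-\dbar^{-1}(\dbar f_\pi).
\]
This function is meromorphic, vanishes at $pt$, and depends continuously on $\pi$. Its principal part is $\pi+\epsilon_\pi$, where $\epsilon_\pi$ has at most simple poles at $x_1,\dots,x_g$.

By Lemma \ref{onto}, any given class in $H_i(\Map_d^*)$ comes via $\sigma_\beta$ from a compact set $K\subset P_k(S_1)$. The residues of $\epsilon_\pi$ are bounded on $K$. So for large $R$, the principal part $R\beta+c\,\epsilon_\pi$ has polar divisor $x_0+X$ for all $c\in[0,1]$ and $\pi\in K$. Set
\[
u_\pi=F_\pi+(R\psi,0).
\]
This is a based holomorphic map of degree $d$. Its polar divisor contains $X$, so it is nonspecial. It represents $\pi+R\beta+\epsilon_\pi$. Deforming this principal part to $\pi+R\beta$ and then to $\pi+\beta$ shows that $\pi\mapsto u_\pi$ is homotopic to $\sigma_\beta|_K$.
\end{proof}

\section{The pencil of $J$-lines}\label{secpencil}

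From now on $J$ is a tame structure. In this section we use the $J$-lines through $p_0$ to put the Cauchy--Riemann equation in normal form. A \emph{$J$-line} is an embedded $J$-holomorphic sphere of degree one.

\begin{theorem}[{Gromov \cite[2.4.A]{G}; see \cite[2.E, 2.F, 3.A]{Si}}]\label{gromov}
Two distinct $J$-lines meet in exactly one point, transversally. There is exactly one $J$-line through two distinct points, and exactly one tangent to a given $J$-complex line in $T\CP^2$. In both cases it depends smoothly on the data.
\end{theorem}

For $z,w\in\C^2$, write $z\wedge w=z_1w_2-z_2w_1$.

\begin{proposition}\label{normal}
There are a $C^1$ diffeomorphism $\Phi$ of $\CP^2$ fixing $p_0$ and acting trivially on $H_2$, a Lipschitz family $A(z)$, $z\in\C^2$, of antilinear endomorphisms of $\C^2$, and constants $C$ and $\kappa<1$, with the following properties.
\begin{enumerate}
\item[(a)] For a map $z$ from a Riemann surface to $\C^2$, the $J$-holomorphic curve equation for $\Phi\circ z$ is pointwise equivalent to $\dbar z=A(z)\,\partial z$.
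\item[(b)] $|A(z)w|\le C\,\dfrac{|z\wedge w|}{1+|z|}$ and $|z\wedge A(z)w|\le\kappa\,|z\wedge w|$. In particular, $A(z)$ kills $\C z$.
\item[(c)] $|dA(z)|\le \dfrac{C}{1+|z|}$ for $z\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Definition of $\Phi$.}
Choose a $J$-line $\ell$ missing $p_0$, and identify $(T_{p_0}\CP^2,J)$ with $\C^2$. For $\theta\in\C^2-0$, the $J$-line tangent to $\C\theta$ has a unique holomorphic parametrization $\gamma_\theta:\CP^1\to\CP^2$ with
\[
\gamma_\theta(0)=p_0,\qquad\gamma_\theta'(0)=\theta,\qquad\gamma_\theta(\infty)\in\ell.
\]
It is smooth in $\theta$, by Theorem \ref{gromov} and the smooth dependence of uniformization on parameters. Uniqueness gives $\gamma_{c\theta}(\zeta)=\gamma_\theta(c\zeta)$ for $c\in\C^*$. Hence
\[
\Phi(\zeta\theta)=\gamma_\theta(\zeta),\qquad\zeta\in\C\cup\{\infty\},
\]
defines a bijection $\Phi$ of $\CP^2$ that is continuous, and smooth away from $p_0$. It maps each line through $p_0$ biholomorphically to a $J$-line, and it maps the line at infinity to $\ell$.

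The central projection $\CP^2-p_0\to\CP^1$ along $J$-lines is smooth, and its composite with $\Phi$ is the standard projection. As $\Phi$ embeds each fiber, $d\Phi$ is invertible away from $p_0$.

Let $J'=\Phi^*J$, viewed on $\C^2-0$ as a matrix-valued function of polar coordinates $(r,\theta)\in(0,\infty)\times S^3$. We claim that $J'$ extends smoothly to the compact manifold $[0,\infty]\times S^3$, with $1/r$ as the coordinate at $\infty$, and that $J'=i$ at $r=0$.

\emph{Near $r=0$.}
In a chart at $p_0$ inducing the chosen identification of tangent spaces, $\Phi(r\theta)=\gamma_\theta(r)=rG(r,\theta)$, with $G$ smooth and $G(0,\theta)=\theta$. So $d\Phi_{r\theta}$ sends $\theta$ to $G+r\,\partial_rG$ and sends $\tau\in T_\theta S^3$ to $d_\theta G(\tau)$. Thus $d\Phi$ extends smoothly to $r=0$, where it is the identity. This proves the claim at $r=0$, and it shows that $\Phi$ is a $C^1$ diffeomorphism.

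\emph{Near $r=\infty$.}
Use the chart $z=(1,x)/y$; the other chart is symmetric. Here $J'$ is smooth across $y=0$ and is standard on the lines $x=\text{const}$. Therefore
\[
J'(\dot x,\dot y)=(a\dot x,\ b\dot x+i\dot y),
\]
with $a$ and $b$ smooth functions of $(x,y)$ with values in $\mathrm{End}_\R(\C)$. Since $\ell$ is $J$-holomorphic, $b=0$ on $y=0$. In the components $(\dot x,\dot y/y)$, the entries of $J'$ are $a$, $y^{-1}b$ and $i$. These are smooth in $(x,|y|,y/|y|)$, which are coordinates on $[0,\infty]\times S^3$. Moreover,
\[
\dot z=y^{-1}\big((0,\dot x)-(1,x)\,\dot y/y\big).
\]
So the change from $(\dot x,\dot y/y)$ to $\dot z$ is a real scalar times an invertible matrix that is smooth in these coordinates. The scalar does not affect conjugation, and the claim follows.

\emph{Definition of $A$.}
At each $(r,\theta)\in[0,\infty]\times S^3$, the structure $J'$ equals $i$ on $\C\theta$. It induces a complex structure $J''$ on $\C^2/\C\theta$. This is $i$ at $r=0$, so by connectedness it is positively oriented everywhere. For $w\ne0$ in the quotient,
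\[
|(1-iJ'')w|^2-|(1+iJ'')w|^2=4\langle iw,J''w\rangle>0.
\]
Hence $1-iJ'$ is invertible, and we put
\[
A=(1+iJ')(1-iJ')^{-1}.
\]
It is antilinear because $(1\pm iJ')J'=\mp i(1\pm iJ')$. It is smooth on $[0,\infty]\times S^3$, vanishes at $r=0$, and kills $\C\theta$. By compactness, it induces a map of norm at most some $\kappa<1$ on $\C^2/\C\theta$.

It follows that $|A|$ and $|d_\theta A|$ are at most $Cr/(1+r)$, and that $|\partial_rA|\le C/(1+r)^2$. This gives (c). It also gives (b), since the component of $w$ orthogonal to $z$ has length $|z\wedge w|/|z|$.

For (a), take a tangent vector $e$ and put $w=dz(e)$, $w'=dz(je)$. Then $2\partial z(e)=w-iw'$ and $2\dbar z(e)=w+iw'$. The equation in (a) says that $w\pm iw'=(1\pm iJ')w''$ for some $w''$. This holds exactly when $w''=w$ and $w'=J'w$.
\end{proof}

\section{Construction of $J$-holomorphic maps}\label{seccontract}

We now deform families of nonspecial maps, read in the coordinates $\Phi$, to families of $J$-holomorphic maps.

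\begin{proposition}\label{deform}
Let $K\subset\mathcal N_d$ be compact. The map $K\to\Map_d^*$, $u\mapsto\Phi\circ u$, is homotopic to one that factors continuously through $\Hol_d^*(\Sigma,J)$.
\end{proposition}

\subsection{The dilated equation}

Fix a conformal metric on $\Sigma$. For $u\in K$, give $L=u^*\OO(1)$ the pulled back Hermitian metric and Chern connection $\nabla=\nabla'+\dbar$. Put $E=L\oplus L$. The homogeneous coordinates give holomorphic sections $s$ of $L$ and $v_0$ of $E$ with
\[
u=[s:v_0],\qquad|s|^2+|v_0|^2=1,\qquad v_0(pt)=0.
\]
As $s(pt)\ne0$, the section $s$ has finitely many zeros. For nearby $u$ we identify the Hermitian bundles, so that all these data vary continuously in $C^\infty$. Below, $C$ denotes a constant that is independent of $u\in K$ and of $t\in(0,1]$, and that may change from line to line.

For a section $v$ of $E$, put $z=tv/s$. Away from the zeros of $s$,
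\[
\dbar z=t\,\dbar v/s,\qquad\partial z=t\,\nabla'v/s-(\nabla's/s)\,z .
\]
Since $A(z)$ kills $\C z$, the equation $\dbar z=A(z)\,\partial z$ is equivalent to
\begin{equation}\label{eq}
\dbar v=a_t(v)\,\nabla'v,\qquad\text{where}\quad a_t(v)w=s\,A(tv/s)(w/s).
\end{equation}
Here $a_t(v)$ is an antilinear endomorphism of the fiber of $E$. Its size is controlled by
\[
\rho_t=\frac{t}{|s|+t}\le1 .
\]
For every finite $m$, the norm $\|\rho_t\|_m$ in $L^m(\Sigma)$ is continuous in $u$ and decreases to $0$ as $t\to0$. By Dini's theorem, the convergence is uniform on $K$.

\subsection{Two estimates}

\begin{lemma}\label{pointwise}
There are a Hermitian metric on $E$, depending continuously on $u$, and constants $\delta\in(0,1/2]$ and $\kappa_1<1$, such that the following holds. If $v$ and $v'$ lie within $\delta$ of $v_0$ in a fiber where $s\neq0$, then
\[
|a_t(v)|\le\kappa_1,\qquad|a_t(v)|\le C\rho_t,\qquad|a_t(v)-a_t(v')|\le C\rho_t\,|v-v'|.
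\]
\end{lemma}

\begin{proof}
Start with the standard metric and assume $|v-v_0|\le1/2$. Then $|s|+|v|\ge1/2$. So $|s|+t|v|$ is at least $|s|$ and at least $t/2$, and hence at least $(|s|+t)/3$. Parts (b) and (c) of Proposition \ref{normal} give
\[
|a_t(v)w|\le C\rho_t\,|v\wedge w|,\qquad
|v\wedge a_t(v)w|\le\kappa\,|v\wedge w|,\qquad
|d_va_t(v)|\le C\rho_t .
\]
This proves the last two inequalities of the lemma, in any uniformly equivalent metric.

For the first inequality, use the metric $|w|_*^2=|w|^2+M|v_0\wedge w|^2$, with $M$ a large constant. We have
\[
|a_t(v_0)w|_*^2\le(C^2+M\kappa^2)\,|v_0\wedge w|^2\le(C^2/M+\kappa^2)\,|w|_*^2 ,
\]
where $C$ does not depend on $M$. Fix $M$ with $C^2/M+\kappa^2<1$. By the Lipschitz estimate, the norm of $a_t(v)$ stays below some $\kappa_1<1$ when $|v-v_0|_*\le\delta$ and $\delta$ is small.
\end{proof}

From now on, norms on $E$ refer to this metric. We use the Calder\'on--Zygmund inequality in the following form \cite[Chapter V]{Ah}. For compactly supported $f\in W^{1,p}(\C)$ and $2\le p<\infty$,
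\begin{equation}\label{CZ}
\|\partial f\|_p\le c_p\|\dbar f\|_p,\qquad\text{and}\quad c_p\to1\ \text{ as }p\to2 .
\end{equation}
The same constant works for $\C^2$-valued $f$: apply \eqref{CZ} to $\langle f,\theta\rangle$ and average the $p$-th powers over $\theta\in S^3$. Fix $p>q>2$ and $\lambda$ with $\kappa_1c_p<\lambda<1$.

\begin{lemma}\label{linear}
The operator $\dbar$ on sections of $E$ vanishing at $pt$ has a bounded right inverse $T:L^p\to W^{1,p}$, depending continuously on $u$, such that
\[
\|T\eta\|_\infty\le C\|\eta\|_q,\qquad
\kappa_1\|\nabla'T\eta\|_p\le\lambda\|\eta\|_p+C\|\eta\|_q .
\]
\end{lemma}

\begin{proof}
On $W^{1,p}$ or $W^{1,q}$ sections vanishing at $pt$, the operator $\dbar$ is Fredholm with cokernel $H^1(E\otimes\OO(-pt))$. This is zero because $u$ is nonspecial. Let $T\eta$ be the solution of $\dbar\xi=\eta$, $\xi(pt)=0$, that is $L^2$-orthogonal to the kernel. Since we have a continuous family of surjective Fredholm operators, $T$ is continuous in $u$, both on $L^p$ and on $L^q$. The first inequality now follows from the compactness of $K$ and the embedding $W^{1,q}\subset C^0$.

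For the second, choose finitely many Lipschitz functions $\chi_\nu\ge0$ with $\sum\chi_\nu^p=1$. Take each to be supported in a coordinate disc so small that the metric of $\Sigma$ is nearly Euclidean there. In a unitary frame of $E$ on such a disc, $\nabla'$ and $\dbar$ differ from the flat operators by bounded terms of order zero. Applying \eqref{CZ} to $\chi_\nu\xi$ and using $\kappa_1c_p<\lambda$ gives
\[
\kappa_1\|\chi_\nu\nabla'\xi\|_p\le\lambda\|\chi_\nu\dbar\xi\|_p+C\|\xi\|_\infty .
\]
Take the $\ell^p$ norm over $\nu$ and put $\xi=T\eta$.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Proposition \ref{deform}]
Choose $\varepsilon>0$ so that $\|\eta\|_p\le\varepsilon$ implies $\|T\eta\|_\infty\le\delta$. For such an $E$-valued $(0,1)$-form $\eta$, put
\[
v=v_0+T\eta,\qquad\Psi(\eta)=a_t(v)\,\nabla'v .
\]
Then $\|\nabla'v\|_p\le C$, and $v$ solves \eqref{eq} exactly when $\Psi(\eta)=\eta$. For two such forms $\eta_1,\eta_2$ with difference $\mu$,
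\[
\Psi(\eta_1)-\Psi(\eta_2)=a_t(v_1)\,\nabla'T\mu+\big(a_t(v_1)-a_t(v_2)\big)\nabla'v_2 .
\]
We estimate this twice, using Lemmas \ref{pointwise} and \ref{linear}. The bounds $|a_t|\le\kappa_1$ and $\rho_t\le1$ give
\[
\|\Psi(\eta_1)-\Psi(\eta_2)\|_p\le\lambda\|\mu\|_p+C_1\|\mu\|_q
\]
for a constant $C_1>0$. Keeping the factor $\rho_t$ instead, H\"older's inequality with $1/m=1/q-1/p$ gives
\[
\|\Psi(\eta_1)-\Psi(\eta_2)\|_q\le C\|\rho_t\|_m\,\|\mu\|_p .
\]

Give $L^p$ the equivalent norm $\|\eta\|=\|\eta\|_p+(C_1/\lambda)\|\eta\|_q$. The two estimates combine to
\[
\|\Psi(\eta_1)-\Psi(\eta_2)\|\le\big(\lambda+C\|\rho_t\|_m\big)\|\mu\|,
\]
and we also have $\|\Psi(0)\|\le C\|\rho_t\|_p$. So we can fix one small $t$ such that, for all $u\in K$, the map $\Psi$ sends the ball $\|\eta\|\le\varepsilon$ to itself and contracts it by the factor $(1+\lambda)/2$. Let $\eta_u$ be its fixed point.

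For fixed $\eta$, the form $\Psi(\eta)\in L^p$ depends continuously on $u$. Indeed, $\nabla'v$ does, while $a_t(v)$ is bounded and varies continuously pointwise off the zeros of $s$, so dominated convergence applies. As the contraction is uniform, $\eta_u$ depends continuously on $u$.

Set
\[
\tilde u=\Phi\big([\,s:t(v_0+T\eta_u)\,]\big).
\]
The homogeneous coordinates have no common zero, since $\|T\eta_u\|_\infty\le1/2$. As $\Phi$ is $C^1$, the map $\tilde u$ is of class $W^{1,p}$ and is continuous in $u$ for that topology. By \eqref{eq} and Proposition \ref{normal}(a), it satisfies the $J$-holomorphic curve equation almost everywhere. For $p>2$, such maps are smooth, and on them $W^{1,p}$ convergence implies $C^\infty$ convergence \cite[Theorems B.4.1 and B.4.2]{MS}. Finally,
\[
\Phi\big([\,s:(1-c+ct)(v_0+c\,T\eta_u)\,]\big),\qquad0\le c\le1,
\]
is a based homotopy from $\Phi\circ u$ to $\tilde u$, continuous in $u$.
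\end{proof}

\section{The main theorem}\label{secmain}

It remains to combine Propositions \ref{algebraic} and \ref{deform}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\alpha\in H_i(\Map_d^*)$, with $i$ in the stated range. Composition with $\Phi$ is a homeomorphism of $\Map_d^*$, so $\alpha=\Phi_*\alpha'$ for some class $\alpha'$. By Proposition \ref{algebraic}, $\alpha'$ comes from the homology of $\mathcal N_d$, and hence from that of a compact subset $K\subset\mathcal N_d$. By Proposition \ref{deform}, $\Phi_*\alpha'$ comes from $H_i(\Hol_d^*(\Sigma,J))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{miller}]
Fix any $j$. The inclusion $\Hol_d^*(\Sigma,J)\to\Map_d^*$ factors through the space of pairs by $u\mapsto(u,j)$. If $0\le i\le(d-g-1)/3$, then $i\le d-g-1$, so Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The argument produces only $J$-holomorphic maps that are close to algebraic ones after a large dilation. It therefore does not address injectivity on homology, which is the other half of Eliashberg's question for $\CP^2$. Dimension four is essential in Proposition \ref{normal}, both for the existence of the pencil and for the bound $\kappa<1$.
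\end{remark}

\end{document}
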